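\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cro}{cr}

\title{Auto-Regressive Approximations to Determinantal Processes,\\ with Applications to the Block Factor Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

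\begin{document}
\maketitle

\begin{abstract}
A stationary determinantal process on $\Z^d$ is finitely dependent when its symbol $f$ is a trigonometric polynomial. Lyons and Steif asked whether such a process is a block factor of an i.i.d.\ process, and whether on $\Z$ the block length can be taken to be the degree of $f$ plus one. Broman proved this for degree one. In this paper, we show that for $0<f<1$ the process is a block factor if and only if the frequencies of $f$ span a space of dimension at most two. Thus the answer is positive on $\Z$ and $\Z^2$ for every degree, and negative on $\Z^3$ even for nearest-neighbour symbols arbitrarily close to a constant. The construction starts from an auto-regressive (AR) approximation, whose error is small uniformly over all configurations, and then cancels this error exactly by a local randomization. We also give a symbol of degree two on $\Z$, with zeros, whose process is not a block factor of any length. Moreover, the block length cannot be bounded in terms of the degree, even when $0<f<1$.
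\end{abstract}

\section{Introduction}

A random field $\{X_i\}_{i\in\Z^d}$ is a \emph{$k$-block factor} if it has the same law as
\[
F\big(U_{i+j}:\ j\in\{0,\dots,k-1\}^d\big),\qquad i\in\Z^d,
\]
for a measurable function $F$ and i.i.d.\ random elements $U_i$. It is a \emph{block factor} if this holds for some $k$. Block factors are the nonlinear moving averages of finite order, and they are finitely dependent. The converse fails. A one-dependent sequence that is not a two-block factor was given in \cite{AGKV}, and one that is not a block factor of any length in \cite{BGM}. Later, \cite{HL} constructed finitely dependent proper colourings, which cannot be block factors. On the other hand, every stationary finitely dependent field is a finitary factor of an i.i.d.\ field \cite{Spinka}, so a window of finite random size always suffices. None of these results decides whether a bounded window suffices for a given model.

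Determinantal processes form one of the few natural families of finitely dependent fields. Every measurable $f:\T^d\to[0,1]$ defines a stationary law $\mathbf P^f$ on $\{0,1\}^{\Z^d}$ by
\begin{equation}\label{eq:dpp}
\PP(X_i=1\text{ for all } i\in S)=\det K_S,\qquad S\subset\Z^d\text{ finite},
\end{equation}
where $K(i,j)=\widehat f(i-j)$. If $f$ is a trigonometric polynomial of degree $m$, then $\mathbf P^f$ is $m$-dependent. Lyons and Steif \cite[Section 9]{LS} asked whether, for $d=1$, it is then an $(m+1)$-block factor, and more generally whether it is a block factor for trigonometric polynomials in any number of variables. Broman \cite{Broman} gave a positive answer for $d=m=1$ by an explicit construction. We know of no further progress on these questions. The main difficulty is that a sequential sampler needs the law of new sites given those already drawn, and conditioning destroys both stationarity and finite dependence.

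Our first purpose is to construct block factor representations. We show that $\mathbf P^f$ is a block factor for every trigonometric polynomial $0<f<1$ in one or two variables, with a polynomial bound on the block length (Theorem \ref{thm:plane}). The starting point is an idea of Ding and Zhou \cite{DZ}. They approximate a non-stationary time series by an AR process without spectral methods, by combining a uniform lower bound on the covariance matrix with the decay of inverses of band matrices \cite{DMS}. We apply this idea to the non-stationary, indefinite band matrices that describe a determinantal process under conditioning. The result is an AR approximation whose error is exponentially small \emph{for every configuration} (Theorem \ref{thm:ar}). A block factor must reproduce the law exactly, so the error has to be removed. Because it is uniformly small, we can put it back into the sampler as a mean-zero random perturbation without making any probability negative. A small amount of independent noise, which $0<f<1$ allows us to split off, then makes the construction translation invariant.

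Our second purpose is to find the limits of such representations. Let $\rk(f)$ be the dimension of the linear span of the frequencies $\{j:\widehat f(j)\neq0\}$. We prove that $\mathbf P^f$ is never a block factor when $\rk(f)\ge3$ (Theorem \ref{thm:three}). This gives a complete classification for $0<f<1$ (Theorem \ref{thm:class}). We also prove that the condition $0<f<1$ cannot be dropped, and that the $(m+1)$-block statement is false for $m=2$ with or without it (Theorem \ref{thm:zeros}). Hence both questions of \cite{LS}, as posed, have negative answers.

Several ingredients have earlier forms. Determinantal processes with spectrum inside $(0,1)$ were shown to be Gibbsian in \cite{ST}. Approximating a joint law by regressions on nearby earlier sites goes back to \cite{Vecchia}. The link between Pfaffian signs and crossings in the plane is classical \cite{Kasteleyn,Tesler}, and it underlies the swap gates of fermionic tensor networks \cite{COBV}. The three-dimensional obstruction is a probabilistic form of the principle that a minus sign for each loop cannot be produced by commuting local variables; compare \cite{LW,RS}. The obstruction from zeros is an operator version of Berstel's theorem on the poles of positive rational series \cite{Berstel}.

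The paper proceeds as follows. Section \ref{sec:ar} gives the AR approximation. Section \ref{sec:block} turns it into block factor representations and states the classification. Section \ref{sec:obs} presents the two obstructions. All proofs are in Appendix \ref{app:proofs}, and the standard facts that they use are listed in Appendix \ref{app:aux}.

\medskip
\noindent{\bf Convention}. On $\Z^d$, $|\cdot|$ is the maximum norm and $<$ is the lexicographic order, with the first coordinate compared first. For a matrix $H$, we write $H^*$ for its adjoint, $\|H\|$ for its operator norm, $H_{S,T}$ for a submatrix, and $H_S=H_{S,S}$. Empty determinants and Pfaffians equal one. For a binary vector $x$, put $s(x)=\prod_i(2x_i-1)$. The letter $C$ stands for absolute constants, not always the same.

\section{Auto-Regressive Approximations to Determinantal Processes}\label{sec:ar}

In this section $K$ is a Hermitian kernel on $\Z^d$ with $0\le K\le I$, not necessarily translation invariant, and $X$ is the binary field defined by \eqref{eq:dpp}; see \cite{Lyons} for its existence. We use two assumptions. The first is a two-sided version of the uniform positive definiteness condition of \cite{DZ}.

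\begin{assu}\label{as:pd}
There is $\kappa\in(0,1/2)$ such that $\kappa I\le K\le(1-\kappa)I$.
\end{assu}

\begin{assu}\label{as:band}
There is an integer $m\ge1$ such that $K(i,j)=0$ whenever $|i-j|>m$.
\end{assu}

For $K(i,j)=\widehat f(i-j)$, both hold exactly when $f$ is a trigonometric polynomial with $0<f<1$.

\subsection{Uniform decay under conditioning}

Given a configuration $x$, put $G=G(x)=K-\diag(1-x_i)$. By inclusion and exclusion,
\begin{equation}\label{eq:prob}
\PP(X_S=x_S)=s(x_S)\det G_S .
\end{equation}
The matrix $G$ will play the role of a covariance matrix. In general it is neither Toeplitz nor positive, but it is banded and well conditioned.

\begin{lem}\label{lem:decay}
Suppose Assumptions \ref{as:pd} and \ref{as:band} hold. For every finite $S$ and every $x$, the matrix $G_S$ is invertible, $\|G_S\|\le1$, and
\[
\big\|(G_S^{-1})_{T,T'}\big\|\le\kappa^{-1}(1-2\kappa)^{\dist(T,T')/m},\qquad T,T'\subset S.
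\]
\end{lem}

\subsection{AR approximation along an ordered partition}

A lattice has no natural time direction with short chains of dependence. We therefore regress groups of sites on nearby groups, in an order given by finitely many labels.

\begin{defn}\label{def:part}
An \emph{ordered partition} of $\Lambda\subset\Z^d$ at scale $\ell$ with $A$ labels consists of
\begin{enumerate}
\item a set of \emph{markers} in $\Lambda$ at mutual distances greater than $\ell$;
\item a partition of $\Lambda$ into \emph{clusters} $D_a$, one for each marker $a$, with $a\in D_a\subset\{i:|i-a|\le\ell\}$;
\item labels $\xi_a\in\{1,\dots,A\}$ such that distinct markers within distance $15\ell$ have distinct labels.
\end{enumerate}
Write $b\prec a$ if $\xi_b<\xi_a$, or if $\xi_b=\xi_a$ and $b<a$. We call $b$ a \emph{parent} of $a$ if $b\prec a$ and $|a-b|\le15\ell$. A finite set of markers is \emph{closed} if it contains all parents of its members.
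\end{defn}

A parent has a strictly smaller label, so every finite set of markers lies in a closed one. Define the regressors, the Yule--Walker coefficients and the innovation matrix of a cluster by
\[
N_a=\bigcup_{b\prec a,\ |a-b|\le4\ell}D_b,\qquad
\Phi_a=G_{D_a,N_a}G_{N_a}^{-1},\qquad
\Sigma_a=G_{D_a}-\Phi_aG_{N_a,D_a}.
\]

\begin{thm}\label{thm:ar}
Suppose Assumptions \ref{as:pd} and \ref{as:band} hold, and fix an ordered partition at scale $\ell\ge2m$. Let $\mathcal A$ be closed and $S=\bigcup_{a\in\mathcal A}D_a$. Then
\begin{equation}\label{eq:ar}
\PP(X_S=x_S)=s(x_S)\det\big(\diag(\Sigma_a)_{a\in\mathcal A}+W\big),
\end{equation}
where $W=(W_{ab})$ is a Hermitian block matrix with zero diagonal blocks. Moreover:
\begin{enumerate}
\item[(1)] The matrix $\Sigma_a+\diag(1-x_i)_{i\in D_a}$ depends on $x$ only through $x_{N_a}$. We have $\|\Sigma_a^{-1}\|\le1/\kappa$ and
\[
p_a:=s(x_{D_a})\det\Sigma_a=\PP(X_{D_a}=x_{D_a}\mid X_{N_a}=x_{N_a})>0.
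\]
\item[(2)] For $b\prec a$, the block $W_{ab}$ does not depend on $\mathcal A$, and depends on $x$ only through $x_{N_a\cup N_b}$. It vanishes if $|a-b|>11\ell$, and
\[
\|W_{ab}\|\le\omega:=2\kappa^{-2}(1-2\kappa)^{\ell/m}.
\]
\end{enumerate}
\end{thm}

Dropping $W$ from \eqref{eq:ar} leaves $\prod_ap_a$, the law of the AR approximation. Theorem \ref{thm:ar} records three properties of the error $W$ that we need. It is small for all $x$. It has finite range. Finally, a nonzero block $W_{ab}$ is known before the later of the two clusters is sampled, since it depends only on the values at parents of that cluster.

\section{Block Factor Representations}\label{sec:block}

\subsection{Exact local sampling in the plane}

We first remove the error $W$ when an ordered partition is given. This is the only step that needs $d\le2$.

\begin{prop}\label{prop:exact}
Let $d=2$ and suppose Assumptions \ref{as:pd} and \ref{as:band} hold. There is an absolute constant $C_0$ with the following property. Given an ordered partition of $\Lambda$ with $A$ labels at scale $\ell\ge C_0(m/\kappa)\log(m/\kappa)$, one can construct from i.i.d.\ variables attached to the sites a field $\{Y_i\}_{i\in\Lambda}$ with the law of $X_\Lambda$. The value $Y_i$ is computed by a translation invariant rule from the variables, the partition and the entries of $K$ within distance $CA\ell$ of $i$.
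\end{prop}

An ordered partition of the whole lattice cannot itself be a block factor, because proper colourings cannot \cite{HSW}. However, a field satisfying Assumption \ref{as:pd} is obtained from another determinantal field by replacing an i.i.d.\ set of sites with fair coins. We arrange that all sites where the partition would fail belong to this set.

\begin{thm}\label{thm:plane}
Let $d\le2$ and suppose Assumptions \ref{as:pd} and \ref{as:band} hold. Then $X$ has the law of
\[
F_i\big(U_{i+j}:\ j\in\{0,\dots,k-1\}^d\big),\quad i\in\Z^d,\qquad\text{with}\quad k\le Cm^3\kappa^{-4}\log^3(m/\kappa),
\]
for i.i.d.\ $U_i$ and measurable $F_i$. If $K$ is translation invariant, then $F_i$ can be taken independent of $i$, so that $X$ is a $k$-block factor.
\end{thm}

\subsection{Classification of stationary processes}

Combining Theorem \ref{thm:plane} with Theorem \ref{thm:three} below gives our main result.

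\begin{thm}\label{thm:class}
Let $d\ge1$ and let $f:\T^d\to(0,1)$ be a trigonometric polynomial. Then $\mathbf P^f$ is a block factor if and only if $\rk(f)\le2$.
\end{thm}

\begin{exam}
Let $f(\lambda)=\frac12+2\gamma\sum_{j=1}^d\cos\lambda_j$ with $0<\gamma<1/(4d)$. Neighbouring sites have correlation $-4\gamma^2$, and the field tends to i.i.d.\ fair coins as $\gamma\to0$. For $d\le2$ it is a block factor for every such $\gamma$. For $d\ge3$ it is not a block factor, however small $\gamma$ is.
\end{exam}

\section{Obstructions to Block Factor Representations}\label{sec:obs}

The first obstruction does not require Assumption \ref{as:pd}.

\begin{thm}\label{thm:three}
If $f:\T^d\to[0,1]$ is a trigonometric polynomial with $\rk(f)\ge3$, then $\mathbf P^f$ is not a block factor.
\end{thm}

The proof uses moments along long closed loops. For a block factor they are traces of products of transfer operators, while in a determinant the cycle around the loop carries a minus sign. In three dimensions a loop can repeat the same sequence of turns any number of times without meeting itself, and the minus sign becomes a negative multiplicity of an eigenvalue.

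The second obstruction occurs already on $\Z$. Consider the polynomial of degree two
\[
f_\theta(\lambda)=\tfrac14(\cos\lambda-\cos\theta)^2,\qquad 0<\theta<\pi,
\]
which takes values in $[0,1)$.

\begin{thm}\label{thm:zeros}
Suppose $\theta/\pi$ is irrational. For every $k$ there is $\varepsilon>0$ such that $\mathbf P^f$ is not a $k$-block factor for any measurable $f:\T\to[0,1]$ with $\sup|f-f_\theta|<\varepsilon$. In particular, $\mathbf P^{f_\theta}$ is not a block factor.
\end{thm}

For small $\delta>0$, the process $\mathbf P^{f_\theta+\delta}$ is a block factor by Theorem \ref{thm:plane}. By Theorem \ref{thm:zeros}, its least block length tends to infinity as $\delta\to0$, although the degree stays equal to two. Thus the dependence of $k$ on $\kappa$ cannot be removed, and Broman's theorem does not extend to $m=2$.

\begin{rem}
We do not classify the symbols with $\rk(f)\le2$ that take the value $0$ or $1$. Both behaviours occur among them, by \cite{Broman} and Theorem \ref{thm:zeros}. We also make no claim that the bound on $k$ in Theorem \ref{thm:plane} is sharp.
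\end{rem}

\appendix

\section{Technical proofs}\label{app:proofs}

\subsection{Proofs of the main results of Section \ref{sec:ar}}

Lemma \ref{lem:decay} follows the argument of \cite{DMS}: approximate the inverse by matrices of growing bandwidth. Here a geometric series is enough. Theorem \ref{thm:ar} then follows by applying the AR filter on both sides of $G$.

\begin{proof}[\bf Proof of Lemma \ref{lem:decay}]
Write $G_S=J+H$ with $J=\diag(x_i-\frac12)$ and $H=K_S-\frac12I$. Then $\|J\|=\frac12$, $\|J^{-1}\|=2$ and $\|H\|\le\frac12-\kappa$. Hence $\|G_S\|\le1$ and
\[
G_S^{-1}=\sum_{n\ge0}(-J^{-1}H)^nJ^{-1}.
\]
The $n$th term has norm at most $2(1-2\kappa)^n$, and its $(i,j)$ entry vanishes for $|i-j|>nm$. Summing over $n\ge\dist(T,T')/m$ gives the bound.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:ar}]
Let $L$ be the matrix on $S$ whose block row $L_a$ equals $I$ on the columns $D_a$, equals $-\Phi_a$ on the columns $N_a$, and vanishes elsewhere. It is block triangular for $\prec$ with identity diagonal blocks. Therefore $\det G_S=\det(LG_SL^*)$. By the definition of $\Phi_a$, the matrix $L_aG_S$ vanishes on the columns $N_a$, so $L_aG_SL_a^*=\Sigma_a$. Put $W_{ab}=L_aG_SL_b^*$ for $a\ne b$. Then \eqref{eq:ar} follows from \eqref{eq:prob}.

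The matrix $\Sigma_a$ is the Schur complement of $G_{N_a}$ in $G_{D_a\cup N_a}$. Hence $\det\Sigma_a=\det G_{D_a\cup N_a}/\det G_{N_a}$, and $\Sigma_a^{-1}$ is a principal submatrix of $G_{D_a\cup N_a}^{-1}$. Since $G$ and $K$ agree off the diagonal, part (1) follows from \eqref{eq:prob} and Lemma \ref{lem:decay}.

Now let $b\prec a$ and $T=(D_b\cup N_b)\setminus N_a$. The set $T$ is disjoint from $D_a\cup N_a$, and
\begin{equation}\label{eq:W}
W_{ab}=\big(K_{D_a,T}-K_{D_a,N_a}G_{N_a}^{-1}K_{N_a,T}\big)\big((L_b)_{D_b,T}\big)^*.
\end{equation}
This shows the claimed dependence on $x$ and on $\mathcal A$. The nonzero columns of $L_a$ lie within $5\ell$ of $a$, so $W_{ab}=0$ when $|a-b|>11\ell$.

Every site of $T$ lies in a cluster $D_c$ with $c\prec a$ and $|c-a|>4\ell$. Thus $\dist(D_a,T)>2\ell$ and $K_{D_a,T}=0$. The remaining product in \eqref{eq:W} uses only the entries of $G_{N_a}^{-1}$ between sites within $m$ of $D_a$ and sites within $m$ of $T$. These two sets are at distance at least $2\ell-2m\ge\ell$. By Lemma \ref{lem:decay}, the first factor in \eqref{eq:W} has norm at most $\kappa^{-1}(1-2\kappa)^{\ell/m}$, and $\|L_b\|\le1+1/\kappa\le2/\kappa$. This proves part (2).
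\end{proof}

\subsection{Proofs of the main results of Section \ref{sec:block}}

The proof of Proposition \ref{prop:exact} has four steps. We first write \eqref{eq:ar} as a real Pfaffian and expand it in the entries of $W$. Each term is a product of factors attached to clusters, times a global sign. Second, we show that in the plane this sign is a product of local signs. Third, we use shared random signs to define perturbed conditional probabilities, which are nonnegative because $\omega$ is small. Finally, averaging over the shared signs recovers the expansion.

\begin{proof}[\bf Proof of Proposition \ref{prop:exact}]
\emph{Step 1: expansion.} Split each site $i\in\Lambda$ into two \emph{nodes} $(i,1)$ and $(i,2)$. Order the nodes first by the marker of their cluster, using $<$, then by site, and then by the second index. The nodes of a cluster form an interval of even length. For a Hermitian matrix $H$ indexed by sites, let $\widetilde H$ be the real antisymmetric matrix indexed by nodes from Lemma \ref{lem:pf}.

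A \emph{link} is a pair $e=\{u,v\}$ of nodes from distinct clusters $D_a,D_b$ with $|a-b|\le11\ell$. Its \emph{bundle} is $\beta=\{a,b\}$. Its weight is $w_e=\widetilde W_{uv}$, where $u<v$, so $|w_e|\le\omega$. A \emph{matching} is a finite set $M$ of pairwise disjoint links. Let $M_a$ be the set of its links that meet the cluster $D_a$, let $I_a(M)$ be the set of their nodes in that cluster, and let $n_\beta(M)$ be the number of its links with bundle $\beta$. Call $M$ \emph{even} if every $|M_a|$ is even.

For a set $I$ of nodes of $D_a$ of even size, with complement $I^c$ in the cluster, define
\[
\pi_a(I)=(-1)^{\#\{(u,v)\in I\times I^c:\ u<v\}}\Pf(\widetilde\Sigma_a)_{I^c}.
\]
Apply Lemma \ref{lem:pf} to \eqref{eq:ar}. A pairing of all nodes with nonzero weight consists of an even matching $M$ and, for each $a$, a pairing of $I_a(M)^c$. Pairs inside different clusters do not cross. A pair $\{v,v'\}$ inside $D_a$ crosses as many links as there are nodes of $I_a(M)$ between $v$ and $v'$. Modulo two, this is the number of those nodes below $v$ plus the number below $v'$. Summing over the pairs inside $D_a$ gives the sign in $\pi_a$. Hence
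\begin{equation}\label{eq:expand}
\PP(X_S=x_S)=s(x_S)\sum_{M}(-1)^{\cro(M)}\prod_{e\in M}w_e\prod_{a\in\mathcal A}\pi_a(I_a(M)),
\end{equation}
where $M$ runs over the even matchings among the clusters of $\mathcal A$.

We will use the three relations
\begin{equation}\label{eq:pi}
s(x_{D_a})\pi_a(\emptyset)=p_a,\qquad
|\pi_a(I)|\le p_a\kappa^{-|I|/2},\qquad
\sum_{x_{D_a}}s(x_{D_a})\pi_a(I)=0\quad(I\ne\emptyset).
\end{equation}
The first is Theorem \ref{thm:ar}(1). For the second, Jacobi's identity for complementary minors gives
\[
\pi_a(I)^2=\det\widetilde\Sigma_a\cdot\det(\widetilde\Sigma_a^{-1})_I\le p_a^2\kappa^{-|I|}.
\]
For the third, let $I$ contain a node of the site $i$. The variable $x_i$ enters $\widetilde\Sigma_a$ only in the entries joining $(i,1)$ and $(i,2)$, so $\pi_a(I)$ does not depend on it. The sum of $2x_i-1$ over $x_i\in\{0,1\}$ is zero.

\medskip
\emph{Step 2: the sign is local.} We claim that every even matching satisfies
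\begin{equation}\label{eq:sign}
(-1)^{\cro(M)}=\prod_a\varsigma_a(M_a)\prod_{\{\beta,\beta'\}\in\mathcal X}(-1)^{n_\beta n_{\beta'}} .
\end{equation}
Here $\varsigma_a(M_a)\in\{\pm1\}$ and $\varsigma_a(\emptyset)=1$. The set $\mathcal X$ consists of pairs of distinct bundles with $|\min\beta-\min\beta'|\le22\ell$. Both are defined by translation invariant local rules.

Assign each crossing pair of links that meet a common cluster to the $<$-smallest such cluster. Let $\varsigma_a(M_a)$ be $-1$ to the power of the number of pairs assigned to $a$. It remains to treat links with disjoint bundles $\beta,\beta'$. These cross if and only if exactly one marker of $\beta'$ lies between the two markers of $\beta$ in the order $<$. This condition is symmetric in $\beta,\beta'$. Let $\iota(\beta,\beta')$ be its indicator, and put $\iota=0$ for bundles that are not disjoint. The remaining number of crossings is $\sum_{\{\beta,\beta'\}}\iota(\beta,\beta')n_\beta n_{\beta'}$.

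For a bundle $\beta=\{b,b'\}$ with $b<b'$, put $g(a,\beta)=1$ if $b<a<b'$ and the second coordinate of $a$ exceeds that of $b$. Put $g(a,\beta)=0$ otherwise. Since $|M_a|=\sum_{\beta'\ni a}n_{\beta'}$ is even,
\[
\sum_\beta\sum_{\beta'}n_\beta n_{\beta'}\sum_{a\in\beta'}g(a,\beta)=\sum_\beta n_\beta\sum_a g(a,\beta)|M_a|\equiv0\pmod 2 .
\]
The terms with $\beta=\beta'$ vanish. We may therefore replace $\iota$ by
\[
c(\beta,\beta')=\iota(\beta,\beta')+\sum_{a\in\beta'}g(a,\beta)+\sum_{a\in\beta}g(a,\beta').
\]
Let $\mathcal X$ be the set of pairs for which $c$ is odd. Then \eqref{eq:sign} holds.

Suppose that $|\min\beta-\min\beta'|>22\ell$. If the first coordinates differ by more than $22\ell$, then one bundle lies entirely before the other, and all three terms of $c$ vanish. Otherwise the second coordinates differ by more than $22\ell$, say with $\beta'$ higher. Then the last sum vanishes. The middle sum counts the markers of $\beta'$ between those of $\beta$, so it has the parity of $\iota$. In both cases $c$ is even, and the claim is proved.

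Markers are more than $\ell$ apart. Hence each bundle belongs to at most $\Delta$ pairs of $\mathcal X$, where $\Delta$ is an absolute constant.

\medskip
\emph{Step 3: the sampler.} Take independent uniform signs $\eta_e$, one for each link, and $\tau_{\{\beta,\beta'\}}$, one for each pair in $\mathcal X$. Put
\[
\zeta_\beta=\prod_{\beta':\,\{\beta,\beta'\}\in\mathcal X}\big(1\pm\sqrt2\,\tau_{\{\beta,\beta'\}}\big),
\]
with the plus sign when $\beta$ precedes $\beta'$ lexicographically and the minus sign otherwise. Then $|\zeta_\beta|\le3^\Delta$. Each factor has mean $1$, and $(1+\sqrt2\tau)(1-\sqrt2\tau)=-1$. Consequently
\begin{equation}\label{eq:zeta}
\E\prod_{\beta:\ n_\beta\text{ odd}}\zeta_\beta=\prod_{\{\beta,\beta'\}\in\mathcal X}(-1)^{n_\beta n_{\beta'}} .
\end{equation}
For a link $e$ between $D_a$ and $D_b$ with $b\prec a$, split its weight as
\[
w_{e,b}=\sqrt\omega,\qquad w_{e,a}=w_e/\sqrt\omega .
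\]
Both factors have modulus at most $\sqrt\omega$. Define
\begin{equation}\label{eq:q}
q_a(x_{D_a})=s(x_{D_a})\sum_{M}\varsigma_a(M)\,\pi_a(I_a(M))\prod_{e\in M}\eta_e\,w_{e,a}\prod_{\substack{\beta:\ \min\beta=a\\ n_\beta(M)\text{ odd}}}\zeta_\beta ,
\end{equation}
where $M$ runs over the matchings of even size all of whose links meet $D_a$. By Theorem \ref{thm:ar}, $q_a$ depends on $x$ only through $x_{D_a}$ and the values on the clusters of the parents of $a$. The factors $w_{e,a}$ do not depend on $x_{D_a}$.

The term $M=\emptyset$ equals $p_a$. By the third relation in \eqref{eq:pi}, $\sum_{x_{D_a}}q_a(x_{D_a})=1$. At most $C\ell^4$ links meet $D_a$, so the second relation gives
\[
|q_a-p_a|\le p_a\Big[\big(1+3^\Delta\sqrt{\omega/\kappa}\big)^{C\ell^4}-1\Big].
\]
We have $\sqrt{\omega/\kappa}\le2\kappa^{-3/2}e^{-\kappa\ell/m}$ and $m/\kappa>2$. Hence the bracket is at most one when $\ell\ge C_0(m/\kappa)\log(m/\kappa)$ and $C_0$ is large. Thus $q_a$ is a probability distribution for all values of the signs and of the parents.

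Now sample in $A$ rounds. In round $t$, each cluster with label $t$ draws $Y_{D_a}$ from $q_a$, using a fresh uniform variable attached to $a$. Its parents have already been sampled. Each sign can be attached to the smallest site that it involves and indexed by relative positions. The rule is then translation invariant. Each round looks at distance at most $C\ell$, so the total range is at most $CA\ell$.

\medskip
\emph{Step 4: the law.} Let $\mathcal A$ be closed and $S=\bigcup_{a\in\mathcal A}D_a$. Then
\[
\PP(Y_S=x_S)=\E\prod_{a\in\mathcal A}q_a(x_{D_a}),
\]
where the expectation is over $\eta$ and $\tau$. Expand the product by \eqref{eq:q}. Averaging over $\eta$ removes every term except those in which each link is chosen by both of its clusters or by neither. The surviving terms are indexed by the even matchings $M$ among the clusters of $\mathcal A$. In such a term, the two factors of each link multiply to $w_e$. By \eqref{eq:zeta} and \eqref{eq:sign}, the factors $\zeta_\beta$ and $\varsigma_a$ together contribute $(-1)^{\cro(M)}$. We obtain the right side of \eqref{eq:expand}. Every finite subset of $\Lambda$ lies in such a set $S$, so $Y$ has the law of $X_\Lambda$.
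\end{proof}

Next we construct the ordered partition. We draw random labels and discard sites whose label repeats a nearby earlier one. We then discard further sites at random, so that the discarded set is exactly i.i.d.

\begin{proof}[\bf Proof of Theorem \ref{thm:plane}]
Let $d=2$. Write $K=\frac\kappa2I+(1-\kappa)K'$. The kernel $K'$ satisfies Assumptions \ref{as:pd} and \ref{as:band} with $\kappa/2$ and $m$. Let $X'$ be its determinantal field. Replace each $X_i'$, independently with probability $\kappa$, by a fair coin. The new field equals one on a finite set $S$ with probability
\[
\E\prod_{i\in S}\Big(\frac\kappa2+(1-\kappa)X_i'\Big)=\det K_S ,
\]
so it has the law of $X$.

Let $\ell$ be the least integer allowed for $K'$ in Proposition \ref{prop:exact}, and let $A=\lceil(30\ell+1)^2/\kappa\rceil$. Take independent $\xi_i$, uniform on $\{1,\dots,A\}$, and $V_i$, uniform on $[0,1]$. Put
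\[
B_i=\{\xi_j:\ j<i,\ |j-i|\le15\ell\},\qquad \rho_i=|B_i|/A\le\kappa .
\]
Discard the site $i$ if $\xi_i\in B_i$ or $V_i\le(\kappa-\rho_i)/(1-\rho_i)$. Given $(\xi_j,V_j)_{j<i}$, this happens with probability exactly $\kappa$. Hence the sites are discarded independently with probability $\kappa$. Let $\Lambda$ be the set of remaining sites. Two sites of $\Lambda$ within distance $15\ell$ have different labels.

For $t=1,\dots,A$ in turn, declare a site of $\Lambda$ with label $t$ to be a marker if no marker with a smaller label lies within distance $\ell$. The markers are more than $\ell$ apart, and every site of $\Lambda$ is within $\ell$ of one. Assign each site of $\Lambda$ to its nearest marker, breaking ties by $<$. This is an ordered partition, computed by a translation invariant rule of range at most $CA\ell$.

Using further independent variables, apply Proposition \ref{prop:exact} to $K'$ on $\Lambda$, and put fair coins on the discarded sites. Given $(\xi,V)$, the field on $\Lambda$ has the law of $X'_\Lambda$. By the first paragraph, the whole field has the law of $X$. The total range is at most $CA\ell\le Cm^3\kappa^{-4}\log^3(m/\kappa)$. A shift of the inputs puts the window in the stated form. The rule at $i$ depends on $i$ only through the nearby entries of $K$.

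For $d=1$, apply this result to independent copies of $X$ placed on the rows of $\Z^2$. Keep the row through the origin, and combine the $k$ inputs that it uses in each column into one input.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:class}]
Necessity is Theorem \ref{thm:three}. Suppose $\rk(f)\le2$. The frequencies generate a subgroup $H$ isomorphic to $\Z^r$ with $r\le2$. If $r=0$, the field is i.i.d. Otherwise, $K$ is block diagonal over the cosets of $H$, so the cosets carry independent copies of one stationary determinantal field on $\Z^r$. Its kernel is a compression of $K$ and satisfies Assumptions \ref{as:pd} and \ref{as:band}. Apply the rule from Theorem \ref{thm:plane} on every coset, using the inputs of that coset.
\end{proof}

\subsection{Proofs of the main results of Section \ref{sec:obs}}

For Theorem \ref{thm:three}, we construct loops that repeat a cycle of six directions $n$ times, and we compute one moment along them in two ways. Both expressions are sums of exponentials in the side lengths, up to a negligible remainder. Comparing the coefficients of one exponential shows that a fixed operator of finite rank has impossible power sums.

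\begin{proof}[\bf Proof of Theorem \ref{thm:three}]
Suppose that $X\sim\mathbf P^f$ is a block factor. Choose three linearly independent frequencies, and replace each by its largest positive integer multiple that is still a frequency. Restrict $X$ to the lattice that they generate. This restriction is again a block factor: fix coset representatives, and for each lattice point combine the inputs at its translates by these representatives into one input.

We may thus assume the following. The dimension is three, $X_i=F(U_{i+j}:|j|\le r)$ with $r\ge1$, and $K(i,j)=0$ for $|i-j|>r$. Let $e_1,e_2,e_3$ be the standard basis and $e_{j+3}=-e_j$, with indices read modulo six. Then
\[
\gamma_j:=K(0,e_j)\ne0,\qquad \gamma_{j+3}=\overline{\gamma_j},\qquad K(0,te_j)=0\quad(t\ge2).
\]
Put $p=K(0,0)$. The restriction of $K$ to the first axis is nonnegative and tridiagonal, so $p\ge2|\gamma_1|$.

\medskip
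\emph{Step 1: loops.} Fix $n\ge1$ and let
\[
\mathcal L=\Big\{y\in\Z^{6n}:\ \sum_{j=1}^{6n}y_je_j=0\Big\}.
\]
For $y\in\mathcal L$ with positive entries, let $\Gamma(y)$ be the closed lattice path that makes $y_j$ steps in direction $e_j$, for $j=1,\dots,6n$ in turn.

There is $v\in\mathcal L$ with positive entries such that $\Gamma(v)$ is self-avoiding. Indeed, put $\sigma_q=(-1)^qq$ for $1\le q\le2n$ and $\sigma_{2n+1}=\sigma_1$. Travel from $(\sigma_q,\sigma_q,\sigma_q)$ to $(\sigma_{q+1},\sigma_{q+1},\sigma_{q+1})$ by changing the three coordinates in order. The directions are as required. Any two sides have a coordinate that is constant on both. Since $\sigma_1,\dots,\sigma_{2n}$ are distinct, its two values differ unless the sides are consecutive.

Being simple is stable under small changes of the side lengths. Hence, for each $y^0\in\mathcal L$, the path $\Gamma(y^0+tv)$ is self-avoiding for all large integers $t$.

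\medskip
\emph{Step 2: a moment along the loop.} Let $\Gamma(y)$ be self-avoiding, and dilate it by $\ell=4r+2$. Cut the dilated path at the midpoints of its edges. Each vertex of $\Gamma(y)$ gives an \emph{arc} of $\ell$ sites, which includes its initial midpoint and excludes its final one. Along the $j$th side there are $y_j-1$ straight arcs, followed by one corner arc. Half-edges at distinct vertices are at distance at least $\ell/2>2r$, unless they are the two halves of one edge.

Call distinct sites $i,i'$ adjacent if $K(i,i')\ne0$. In each of the six types of corner arc, fix a shortest path of adjacent sites from the first site to the last within the arc, and delete the other sites. Such a path has no chords. Straight arcs have no chords either. Sites in different arcs are adjacent only if they are the last site of one arc and the first site of the next. Hence the retained sites form a chordless cycle $S$.

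Put $h_i=1$ on the straight arcs of direction $e_4$ and $h_i=0$ elsewhere, and define
\[
Z(y)=\E\prod_{i\in S}(X_i+h_i)=\det\big(K_S+\diag(h_i)\big).
\]

First we use the block factor. The $r$-neighbourhoods of two arcs meet only if the arcs are consecutive. They then meet in a set that, relative to the common midpoint, depends only on the direction of the edge. For each arc, integrate out the inputs that belong to its neighbourhood alone. This leaves a kernel, bounded by $2^\ell$, in the inputs of its two overlap sets. Therefore
\begin{equation}\label{eq:tr1}
Z(y)=\Tr\prod_{j=1}^{6n}T_j^{\,y_j-1}R_j .
\end{equation}
Here $T_j$ and $R_j$ are the integral operators of straight and corner arcs. They act between $L^2$ spaces of probability measures, and their Hilbert--Schmidt norms are at most $2^\ell$. They depend only on $j$ modulo six, and not on $n$ or $y$.

Next we use the determinant. A Hermitian matrix $H$ supported on the diagonal and the edges of a cycle of length at least three satisfies
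\[
\det H=\Tr\prod_i\begin{pmatrix}H_{ii}&-|H_{i,i+1}|^2\\1&0\end{pmatrix}-2\operatorname{Re}\prod_i(-H_{i,i+1}).
\]
The trace collects the permutations made of fixed points and transpositions, and the last term collects the two full cycles. Put $\chi_0(y)=\prod_j|\gamma_j|^{\ell y_j}$. On $\mathcal L$ this equals $\prod_j\gamma_j^{\ell y_j}$. Since $\ell$ is even, we get
\begin{equation}\label{eq:tr2}
Z(y)=\Tr\prod_{j=1}^{6n}\mathsf A_j^{\ell(y_j-1)}\mathsf B_j-(c^n+\bar c^{\,n})\chi_0(y),\qquad
\mathsf A_j=\begin{pmatrix}p_j&-|\gamma_j|^2\\1&0\end{pmatrix}.
\end{equation}
Here $p_j=p+1$ if $j\equiv4\pmod 6$ and $p_j=p$ otherwise. The $2\times2$ matrices $\mathsf B_j$ and the constant $c\ne0$ are determined by the corner arcs and do not depend on $n$ or $y$.

\medskip
\emph{Step 3: comparing coefficients.} The right side of \eqref{eq:tr2} is an exponential polynomial on $\mathcal L$ in the sense of Lemma \ref{lem:exp}. We claim that its trace term does not contain the character $\chi_0$. Its characters have the form $\prod_j\nu_j^{\ell y_j}$, where $\nu_j$ is an eigenvalue of $\mathsf A_j$. The eigenvalues of $\mathsf A_1$ and $\mathsf A_4$ are positive because $p\ge2|\gamma_1|$. Evaluate at the vector with $y_1=y_4=1$ and all other entries zero. Equality with $\chi_0$ would give $\nu_1\nu_4=|\gamma_1|^2$. Both matrices have determinant $|\gamma_1|^2$, so they would have the same eigenvalues. This is impossible, as their traces differ. Thus the coefficient of $\chi_0$ in \eqref{eq:tr2} is $-(c^n+\bar c^{\,n})$.

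For a nonzero eigenvalue $\mu$ of the compact operator $T_j$, let $E_j(\mu)$ be its Riesz projection, which has finite rank. For $0<\delta<1/2$, let $Z_\delta(y)$ be obtained from \eqref{eq:tr1} by replacing each $T_j^{y_j-1}$ with $\sum_{|\mu|>\delta}T_j^{y_j-1}E_j(\mu)$. Since $T_j$ is invertible on the range of $E_j(\mu)$, this defines an exponential polynomial on all of $\mathcal L$. The omitted part of $T_j$ has spectral radius at most $\delta$. Replacing the factors one at a time gives, for fixed $y^0\in\mathcal L$,
\[
Z(y^0+tv)-Z_\delta(y^0+tv)=O\big((2\delta B)^t\big),\qquad B=2^{\ell\sum_jv_j}.
\]
Choose $\delta$ so that $2\delta B<\chi_0(v)$ and $\delta<\min_j2^{-\ell}|\gamma_j|^{2\ell}$. By Lemma \ref{lem:exp}, the coefficient of $\chi_0$ in $Z_\delta$ is also $-(c^n+\bar c^{\,n})$.

We now compute this coefficient directly. A choice of eigenvalues $(\mu_j)_{j\le6n}$ contributes the character $\prod_j\mu_j^{y_j}$. The group $\mathcal L$ is generated by the vectors with entry one at two indices $j,j'$ with $e_j=-e_{j'}$ and zero elsewhere. So this character equals $\chi_0$ if and only if $\mu_j\mu_{j'}=|\gamma_j|^{2\ell}$ for all such $j,j'$. In particular, $\mu_j$ then depends only on $j$ modulo six.

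Let $\mathcal M$ be the set of sextuples of eigenvalues $\mu_j$ of $T_j$ with $\mu_j\mu_{j+3}=|\gamma_j|^{2\ell}$. All eigenvalues have modulus at most $2^\ell$, so these satisfy $|\mu_j|\ge2^{-\ell}|\gamma_j|^{2\ell}>\delta$. Thus $\mathcal M$ is finite, all its elements occur in $Z_\delta$, and it does not depend on $n$. Evaluating the coefficient of $\chi_0$ at $y=0$ gives
\[
\sum_{\mu\in\mathcal M}\Tr V_\mu^{\,n}=-c^n-\bar c^{\,n},\qquad
V_\mu=\prod_{j=1}^6T_j^{-1}E_j(\mu_j)R_j ,
\]
where the inverses are taken on the ranges of the projections.

The operators $V_\mu$ have finite rank and do not depend on $n$, and $n\ge1$ was arbitrary. So the finite list formed by $c$, $\bar c$ and the nonzero eigenvalues of all $V_\mu$ has all power sums equal to zero. By Newton's identities every member of the list is zero. This contradicts $c\ne0$.
\end{proof}

For Theorem \ref{thm:zeros}, we compute the probability of a long run of ones. It contains an oscillating term with the same exponential rate as the leading term. Perron--Frobenius theory forbids this for an irrational frequency.

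\begin{proof}[\bf Proof of Theorem \ref{thm:zeros}]
We have $f_\theta(\lambda)=\frac1{16}|1-2\cos\theta\,e^{\ii\lambda}+e^{2\ii\lambda}|^2$. Hence the Toeplitz matrix of order $n$ is $\frac1{16}BB^*$, where $B$ is the $n\times(n+2)$ band matrix with rows $(1,-2\cos\theta,1)$.

Write $B=(B_1,B_2)$ with $B_1$ square, so that $\det B_1=1$, and put $Q=B_1^{-1}B_2$. Then
\[
\det BB^*=\det(I+QQ^*)=\det(I+Q^*Q).
\]
This is the Gram determinant of the basis of $\ker B$ whose last two rows form the identity matrix. Another basis consists of the two vectors $(e^{\pm\ii j\theta})_{j\le n+2}$. Its Gram determinant is $(n+2)^2-\sin^2((n+2)\theta)/\sin^2\theta$, and the determinant of its last two rows has modulus $2\sin\theta$. Therefore
\begin{equation}\label{eq:run}
\mathbf P^{f_\theta}(X_1=\dots=X_n=1)=16^{-n}\,\frac{(n+2)^2\sin^2\theta-\sin^2((n+2)\theta)}{4\sin^4\theta}.
\end{equation}

Suppose that the theorem fails for some $k$. Then there are $f_j\to f_\theta$ uniformly such that every $\mathbf P^{f_j}$ is a $k$-block factor. Group the inputs into consecutive blocks of length $k$. This gives integral operators $T_j$ on probability spaces, with kernels taking values in $\{0,1\}$, such that
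\[
u_{j,n}:=\mathbf P^{f_j}(X_1=\dots=X_{nk}=1)=\langle1,T_j^n1\rangle .
\]
Bounding the first and last factors by one shows that the kernel of $T_j^n$ is at most $u_{j,n-2}$ for $n\ge2$. Hence $u_{j,n}\le\|T_j^n\|\le u_{j,n-2}$.

Let $T$ be the ultraproduct of the $T_j$ along a free ultrafilter. It is a positive operator on a Hilbert space that is also a Banach lattice \cite{Heinrich}. Each $T_j$ has Hilbert--Schmidt norm at most one, so it lies within $l^{-1/2}$ of an operator of rank at most $l$. The same is then true of $T$, so $T$ is compact.

The limit $u_n=\lim_ju_{j,n}$ is given by \eqref{eq:run} with $nk$ in place of $n$. We have $u_n=\langle1,T^n1\rangle$ and $u_n\le\|T^n\|\le u_{n-2}$. Thus $T$ has spectral radius $\rho=16^{-k}$. Furthermore,
\[
u_n=\rho^n\Big(P(n)+\frac{\cos(2nk\theta+4\theta)}{8\sin^4\theta}\Big)
\]
with a quadratic polynomial $P$. So the function $\sum_nu_nz^{-n-1}$, which is a matrix element of $(z-T)^{-1}$ for $|z|>\rho$, has a pole at $\rho e^{2\ii k\theta}$. This point therefore lies in the spectrum of $T$. Since $\theta/\pi$ is irrational, this contradicts Lemma \ref{lem:pfro}.
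\end{proof}

\section{Some auxiliary lemmas}\label{app:aux}

The first lemma is used in the proof of Proposition \ref{prop:exact}. Two disjoint pairs in an ordered set \emph{cross} if their elements alternate, and $\cro(M)$ is the number of crossings in a family $M$ of pairs.

\begin{lem}\label{lem:pf}
(1) An antisymmetric matrix $A$ of even order satisfies $(\Pf A)^2=\det A$ and
\[
\Pf A=\sum_M(-1)^{\cro(M)}\prod_{\{u<v\}\in M}A_{uv},
\]
where $M$ runs over the partitions of the index set into pairs.

(2) For a Hermitian matrix $H$, let $\widetilde H$ be obtained by replacing each entry $\alpha+\ii\beta$ by the block $\left(\begin{smallmatrix}\beta&\alpha\\-\alpha&\beta\end{smallmatrix}\right)$. Then $\widetilde H$ is real and antisymmetric. It has the singular values of $H$, each repeated twice, and $\Pf\widetilde H=\det H$.
\end{lem}

\begin{proof}
Part (1) is classical. In part (2), antisymmetry is immediate, and $\widetilde H$ is the real form of $H$ times an orthogonal matrix. This gives the singular values and $(\Pf\widetilde H)^2=(\det H)^2$. The functions $\Pf\widetilde H$ and $\det H$ are polynomials in the real coordinates of $H$, so they agree up to one global sign. They agree at $H=I$.
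\end{proof}

The next lemma is used in the proof of Theorem \ref{thm:three}. An \emph{exponential polynomial} on a lattice $\mathcal L$ is a finite sum $\sum_\chi P_\chi\chi$. Here the $\chi$ are distinct characters, meaning homomorphisms from $\mathcal L$ to $\mathbb C\setminus\{0\}$, and the \emph{coefficients} $P_\chi$ are polynomials. The coefficients are uniquely determined by the sum.

\begin{lem}\label{lem:exp}
Let $\Psi=\sum_\chi P_\chi\chi$, $v\in\mathcal L$ and $\rho>0$. Suppose that $\Psi(y^0+tv)=O(\rho^t)$ as the integer $t$ tends to infinity, for every $y^0\in\mathcal L$. Then $P_\chi=0$ whenever $|\chi(v)|>\rho$.
\end{lem}

\begin{proof}
The rational function $\sum_{t\ge0}\Psi(y^0+tv)z^t$ has no pole in $|z|<1/\rho$. Hence, for $|\nu|>\rho$, the polynomial in $t$ that multiplies $\nu^t$ vanishes. At $t=0$ this gives $\sum_{\chi:\chi(v)=\nu}P_\chi(y^0)\chi(y^0)=0$ for all $y^0$. The uniqueness of the coefficients completes the proof.
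\end{proof}

The last lemma is used in the proof of Theorem \ref{thm:zeros}. It states that the peripheral spectrum of a compact positive operator, which is finite and cyclic, consists of roots of unity times the spectral radius. See \cite{Lotz} and \cite[Chapter V, Section 4]{Schaefer}.

\begin{lem}\label{lem:pfro}
Let $T$ be a compact positive operator on a complex Banach lattice, with spectral radius $\rho>0$. If $\rho e^{\ii\phi}$ lies in the spectrum of $T$, then $\phi/\pi$ is rational.
\end{lem}

\end{document}
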